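\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb E}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\tW}{\widetilde W}
\newcommand{\C}{\mathbb C}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{hs}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
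\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\sA}{\mathsf A}
\newcommand{\sm}{\mathsf m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}

\title{Eigenstate Thermalization for Wigner-type Matrices:\\ the Entire Spectrum and the Law of the Fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We establish the Eigenstate Thermalization Hypothesis, with Hilbert--Schmidt control of the observable, for all eigenvectors of a Wigner-type matrix, including those at edges and cusps. The variance profile only has to be primitive, so large blocks of entries may vanish. We also find the limiting law of the diagonal overlaps for every Hermitian observable, at all energies outside an almost microscopic neighbourhood of the cusps. The variance is explicit and matches the upper bound, and we give a necessary and sufficient condition for the limit to be Gaussian. The main tool is a two-resolvent local law with a relative error.
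\end{abstract}

\section{Introduction}
According to the \emph{Eigenstate Thermalization Hypothesis} (ETH) of Deutsch \cite{D} and Srednicki \cite{S}, an observable written in the eigenbasis of a chaotic Hamiltonian is a function of the energy plus a small random matrix. For the eigenvectors $u_j$ of an $N\times N$ Wigner matrix and a deterministic $B$, this takes the form
\begin{equation}\label{eq:wig}
|\av{u_j,Bu_k}-\delta_{jk}\av B|\le N^{-1/2+\eps}\av{|B-\av B|^2}^{1/2},\qquad \av B:=N^{-1}\Tr B .
\end{equation}
The bound was obtained with the operator norm in \cite{CES1}, in the bulk in \cite{CES3}, and for all indices in \cite{CEH}. Gaussian fluctuations of the overlaps are known for Wigner matrices in the bulk \cite{CES2,CES3} and at the edge \cite{BCLX}, and for deformed Wigner matrices in the bulk \cite{CEHK}. For generalized Wigner matrices, limit laws are known for projections of sub-macroscopic rank \cite{BY,BL1,BL2}.

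\emph{Wigner-type} matrices \cite{AEK2} have independent entries with an arbitrary primitive matrix of variances $S$. Their density of states may have several bands, with square-root edges and cubic-root cusps. Two earlier papers are closest to ours. Erd\H os and Riabov \cite{ER} proved the analogue of \eqref{eq:wig} for this ensemble in the bulk. Erd\H os, Henheik and Riabov \cite{EHR} then treated the whole spectrum of correlated \emph{mean-field} matrices. For independent entries the mean-field condition means that $S_{ab}\sim N^{-1}$ for all $a,b$. They discovered that the rate $N^{-1/2}$ persists at regular edges but becomes $N^{-1/4}$ at a cusp, that a single direction in the space of observables causes this anomaly, and that the observable has to be centred very precisely to see it. They identify the scale of the fluctuations and state Gaussianity as an expectation.

We go beyond these results in two ways, under the assumptions of \cite{ER}. Theorem~\ref{th:ETH} gives ETH for all eigenvectors without the mean-field lower bound. It covers, for instance, band matrices of macroscopic width with a regular potential. Theorem~\ref{th:law} determines the limit law of $\av{u_j,Bu_j}$ in the two standard symmetry classes. It holds for observables of any rank, in the bulk, at the edges, and in the anomalous regime up to $N^{o(1)}$ eigenvalues away from a cusp. To our knowledge it is new even in the bulk and for $S_{ab}\sim N^{-1}$. We do not treat correlated entries, the law of the off-diagonal overlaps, or the law on the microscopic scale of the cusp.

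The proof has three ingredients. As in \cite{CES1}, overlaps are read off from $\Tr[\im G_1A\im G_2A^*]$, where $G_i$ are resolvents. First, we show that the deterministic approximation of this trace is the Poisson kernel of an explicit contraction, see \eqref{eq:poisson}. This identity contains the cancellations needed at small density, so no expansion of unstable eigenvectors is required.

Second, we use characteristics \cite{HL,SW} with vector-valued spectral parameters. As in \cite{ER}, we first close the equations for the rows of $S$. However, we let the observable move as well, and we replace the stochastic flow by the interpolation $\sqrt tW$ and a Lyapunov function. No global law, reduction inequality or Green function comparison is then needed.

Third, ETH and one integration by parts show that neighbouring eigenvectors are approximately invariant in law under rotations, and this determines all moments of the overlap. The rotation generators are those of the eigenvector flow \cite{BY}, but we use no dynamics. In spirit this step is close to the loop equation approach to eigenvalue statistics in \cite{BH}.

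\subsection{Notations}
Vectors are identified with diagonal matrices, so products and functions of vectors are taken entrywise. We write $S[x]$ for the image of a vector, while $mS\bar m$ is a product of three matrices. The vector of diagonal entries of $X$ is $\diag X$. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. We put $\hs X:=N^{-1/2}\|X\|_2$, $(X,Y):=\Tr X^*Y$ and $\mathring B:=B-\av B$.

The constants in $\lesssim$ and $\sim$ do not depend on $N$. An event holds \emph{with very high probability} (w.v.h.p.) if it fails with probability $O(N^{-D})$ for each $D$. We write $X\prec Y$ or $X=O_\prec(Y)$ if, for each $\eps>0$, $|X|\le N^\eps Y$ w.v.h.p., uniformly in all parameters. Spectral parameters $z=E+i\eta$ range over a large, fixed, bounded part of the upper half-plane.

\section{Main Results}
\begin{Def}[Wigner-type matrices]\label{def}
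Let $H=\fa+W$, where $\fa\in\mathbb R^N$ satisfies $\|\fa\|\lesssim1$, and $W=W^*$ is real or complex with centred entries that are independent up to symmetry. Put $S_{ab}:=\E|W_{ab}|^2$. We assume:
\begin{itemize}
\item[(A)] $S_{ab}\lesssim N^{-1}$ and $(S^L)_{ab}\gtrsim N^{-1}$ for some fixed $L$ and all $a,b$;
\item[(B)] $\E|\sqrt NW_{ab}|^k\le C_k$ for all $k$;
\item[(C)] the solution $m=m(z)$ of $-1/m=z-\fa+S[m]$ with $\im m>0$ satisfies $\|m(z)\|\lesssim1$ in the upper half-plane.
\end{itemize}
\end{Def}
Let $\rho(z):=\pi^{-1}\av{\im m(z)}$. We use the following facts from \cite[Theorems 2.1, 2.6, Propositions 5.4, 7.1]{AEK1}. Each $m_a$ is the Stieltjes transform of a probability density supported in $[-C,C]$, and, up to the real axis,
\begin{equation}\label{eq:m}
|m_a|\sim1,\qquad \im m_a\sim\rho,\qquad \|m(z)-m(z')\|\lesssim|z-z'|^{1/3}.
\end{equation}
Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $H$, with orthonormal eigenvectors $u_j$. Let $\gamma_j$ be the smallest solution of $\int_{-\infty}^{\gamma_j}\rho=j/N$. Define
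\begin{equation}\label{eq:sigma}
p(z):=\frac{\im m}{\av{\im m}},\qquad 
\sigma(z):=\frac{|\av{\im m-\eta m'}|}{2\av{\im m}^2\hs{m'}} .
\end{equation}
We also need a traceless diagonal matrix $\Theta(z)$ with $\hs\Theta\lesssim1$, which is given explicitly in \eqref{eq:Theta}. All three functions extend continuously to the real axis. Where $\rho(E)>0$, we have $\sigma(E)=(2\pi\rho(E)\hs{m'(E)})^{-1}$.

\begin{theorem}[ETH in the entire spectrum]\label{th:ETH}
Let $H$ be as in Definition~\ref{def}. Uniformly in $1\le j,k\le N$ and in deterministic matrices $B$,
\begin{equation}\label{eq:ETH}
\bigl|\av{u_j,Bu_k}-\delta_{jk}\av{p(\gamma_j)B}\bigr|\prec\frac1{\sqrt N}\biggl(\hs{\mathring B}+\frac{|\av{\Theta(\gamma_j)B}|}{\sigma(\gamma_j)+\sigma(\gamma_k)+|\gamma_j-\gamma_k|+N^{-1/4}}\biggr).
\end{equation}
\end{theorem}

\begin{remark}[Size of $\sigma$]
The following facts come from Lemma~\ref{lem:sigma}. Since $\sigma\gtrsim\rho$, the bound \eqref{eq:ETH} contains the main theorem of \cite{ER}. Near an edge $E_0$ of a gap of length $\Delta\lesssim1$ one has $\rho(x)\lesssim\Delta^{-1/6}|x-E_0|^{1/2}$ by \cite[Theorem 2.6]{AEK1}. The inequality $\eta\lesssim\rho^2\sigma$ then gives $\sigma(E_0)\gtrsim\Delta^{1/3}$, so the rate at regular edges is $N^{-1/2}$. At a cusp $E_0$ we have $\sigma(E_0)=0$, since otherwise $m$ would be $1/2$-H\"older there. Hence $\sigma(E)\sim|E-E_0|^{1/3}$ near a cusp.
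\end{remark}

To describe the variance, fix $z_1,z_2$ and write $m_i=m_i^+:=m(z_i)$, $m_i^-:=\bar m_i$ and $\rho_i:=\rho(z_i)$. For $t\in[0,1]$ and signs $\iota=(\iota_1,\iota_2)\in\{\pm\}^2$, set
\begin{equation}\label{eq:Q}
L_t^\iota[X]:=(m_1^{\iota_1})^{-1}X(m_2^{\iota_2})^{-1}-tS[\diag X],\qquad
\Q_t(A):=-\frac14\sum_\iota\iota_1\iota_2\bigl(A,(L^\iota_t)^{-1}[A]\bigr).
\end{equation}
For $E\in\supp\rho$ with $\sigma(E)>0$, we take $z_1=z_2=E+i\eta$ and put
\[
V_E(B):=\lim_{\eta\downarrow0}\frac{\Q_1(B-\av{p(E)B})}{N\av{\im m(E+i\eta)}^2},\qquad 
\fs_E(B):=\hs{\mathring B}+\frac{|\av{\Theta(E)B}|}{\sigma(E)} .
\]

\begin{theorem}[Law of the overlaps]\label{th:law}
Let $H$ be as in Definition~\ref{def}. Suppose that $H$ is real $(\beta=1)$, or that $\E W_{ab}^2=0$ for $a\ne b$ $(\beta=2)$. Fix $\delta>0$ and let $E:=\gamma_j$ satisfy $\sigma(E)\ge N^{-1/4+\delta}$. For a deterministic, non-scalar $B=B^*$, put $A:=B-\av{p(E)B}$ and $\xi:=\sqrt N\av{u_j,Au_j}$. Then $V_E(B)\sim\fs_E(B)^2$. For each fixed $n$, the $n$-th cumulant of $\xi$ equals $\mathsf c_n+o(\fs_E(B)^n)$ uniformly in $j$ and $B$, where
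\[
\mathsf c_1=0,\qquad \mathsf c_2=\frac2\beta V_E(B),\qquad 
\mathsf c_n=(n-1)!\Bigl(\frac2\beta\Bigr)^{n-1}\Tr\Bigl(\frac{p(E)A}{\sqrt N}\Bigr)^n\quad(n\ge3).
\]
In particular, $\xi/\sqrt{\mathsf c_2}$ converges to a standard Gaussian if and only if $\|\mathring B\|=o(\sqrt N\,\fs_E(B))$.
\end{theorem}
Thus the diagonal case of \eqref{eq:ETH} is sharp, up to $N^\eps$, for every such index and every Hermitian observable. At a cusp, the condition on $\sigma$ excludes $O(N^{4\delta})$ indices.

\subsection{Two-Resolvent Local Laws}
To an observable $A$ and a pair $z_1,z_2$ we attach
\begin{equation}\label{eq:At}
\Gamma:=(L_1^{++})^{-1}[A],\quad w:=\diag\Gamma,\quad A_t:=L_t^{++}[\Gamma]=A+(1-t)S[w],\quad \Q_*(A):=\sup_{0\le t\le1}\Q_t(A_t).
\end{equation}
We also set
\begin{equation}\label{eq:nu}
\nu_i:=\frac{\im m_i}{|m_i|^2}=\im z_i+S[\im m_i],\quad \tau_i:=1-\frac{\im z_i}{\|\nu_i\|},\quad \ell_i:=1-t\tau_i,\quad U^2:=\frac{\rho_1/\rho_2+\rho_2/\rho_1}{\ell_1+\ell_2}.
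\end{equation}
Note that $S[\im m_i]\le\tau_i\nu_i$. The next three lemmas are deterministic and are proved in Appendix~\ref{app}.

\begin{lemma}[Deterministic approximations]\label{lem:det}
The operators $L_t^\iota$ are invertible, $\Q_t\ge0$, and $\Q_*(A)\gtrsim\rho_1\rho_2\|\Gamma\|_2^2$. The vectors $\hat x^\iota:=\diag (L_t^\iota)^{-1}[A_t]$ satisfy $\|\hat x^\iota-w\|_2^2\lesssim U^2\Q_*(A)$. If $z_1=z_2$, then $\Q_*(A)\sim\Q_1(A)$.
\end{lemma}

\begin{lemma}[Properties of $\sigma$]\label{lem:sigma}
The functions $p,\sigma,\Theta$ are uniformly $1/3$-H\"older continuous in $\|\cdot\|$, $|\cdot|$, $\hs\cdot$, respectively. Moreover,
\[
\rho\lesssim\sigma\lesssim1,\qquad \|m'\|\lesssim\min\{\rho/\eta,1/(\rho\sigma)\}\le(\eta\sigma)^{-1/2}.
\]
If $E=\re z\in\supp\rho$, then $\eta\lesssim\rho(z)^2\sigma(z)$ and $\int_{E-\eta}^{E+\eta}\rho\gtrsim\eta\rho(z)$.
\end{lemma}

\begin{lemma}[Observable regularization]\label{lem:reg}
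Given $B,z_1,z_2$, let
\[
\fs:=\hs{\mathring B}+\frac{|\av{\Theta(z_1)B}|}{\sigma(z_1)+\sigma(z_2)+|z_1-z_2|}.
\]
\begin{itemize}
\item[(i)] There is $c_B\in\C$ such that $\Q_*(B-c_B)\lesssim N\rho_1\rho_2\fs^2$.
\item[(ii)] If $z_1=z_2=z$, then $|\av{p(x)B}-c_B|\lesssim\fs|x-z|/\sigma(z)$ for all $x\in\supp\rho$.
\item[(iii)] The limit $V_E(B)$ exists and is comparable to $\fs_E(B)^2$. For $\eta\le c\,\sigma(E)^3$, the ratio in its definition differs from the limit by $O(\eta^{1/4}\sigma(E)^{-3/4}\fs_E(B)^2)$.
\end{itemize}
\end{lemma}

Our main technical result requires no regularity of the observable.

\begin{theorem}[Local laws with relative error]\label{th:ll}
Let $G_i:=(H-z_i)^{-1}$, and suppose that $K:=\min_iN\rho_i\im z_i\ge N^\eps$ for a fixed $\eps>0$. Then, uniformly in deterministic $A$,
\begin{equation}\label{eq:ll2}
\bigl|\Tr[\im G_1A\im G_2A^*]-\Q_1(A)\bigr|\prec K^{-1/2}\Q_*(A).
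\end{equation}
If $z_1=z_2$, then for $n=1$ and for each fixed $n\ge4$,
\begin{equation}\label{eq:lln}
\bigl|\Tr(\im G_1A)^n-\Tr(\im m_1A)^n\bigr|\prec K^{-1/2}\Q_1(A)^{n/2}.
\end{equation}
\end{theorem}

The function $\eta\mapsto\eta\rho(E+i\eta)$ is increasing. Let $\eta_\eps(E)$ be the solution of $N\eta\rho(E+i\eta)=N^\eps$. The next statement goes back to \cite{AEK2}, and to \cite{EKS} at the cusp. Since it follows quickly from our local laws, we include a proof under (A)--(C) in Section~\ref{sec:rig}.

\begin{prop}[Rigidity and delocalization]\label{prop:rig}
For each small $\eps>0$, w.v.h.p.\ $|\lambda_j-\gamma_j|\le\eta_\eps(\gamma_j)$ for all $j$. Moreover, $|u_j(a)|^2\prec N^{-1}$ for all $j,a$.
\end{prop}

\subsection{Proof of Eigenstate Thermalization}
\begin{proof}[Proof of Theorem~\ref{th:ETH}]
Take $z_1=\gamma_j+i\eta_1$ and $z_2=\gamma_k+i\eta_2$ with $\eta_1=\eta_\eps(\gamma_j)$ and $\eta_2=\eta_\eps(\gamma_k)$. By Lemma~\ref{lem:sigma}, $\sigma(z_i)^3\gtrsim\eta_i$ and $\sigma(z_i)^4\gtrsim\eta_i\rho_i\ge N^{-1}$. By the H\"older continuity of $\sigma$ and $\Theta$, the number $\fs$ of Lemma~\ref{lem:reg} is therefore at most a constant times the bracket in \eqref{eq:ETH}. For $A:=B-c_B$, the spectral theorem, Proposition~\ref{prop:rig} and \eqref{eq:ll2} give w.v.h.p.
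\[
|\av{u_j,Au_k}|^2\le4\eta_1\eta_2\Tr[\im G_1A\im G_2A^*]\lesssim N\eta_1\eta_2\rho_1\rho_2\fs^2=N^{2\eps-1}\fs^2 .
\]
If $j=k$, Lemma~\ref{lem:reg}(ii) and $\eta_1\lesssim\rho_1\sigma(z_1)^2$ give $|\av{p(\gamma_j)B}-c_B|^2\lesssim\eta_1\rho_1\fs^2=N^{\eps-1}\fs^2$. Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{Proof of the Local Laws}
Let $\tW$ be an independent copy of $W$, with expectation $\tE$, and let $\partial_{\tW}$ be the derivative in the direction $\tW$. Put
\[
\mathcal L:=\tfrac12\tE\,\partial_{\tW}^2,\qquad \D:=\partial_t+\mathcal L,\qquad \mathcal S[X]:=\tE\,\tW X\tW=S[\diag X]+\mathscr T[X].
\]
By (A), the off-diagonal part satisfies $\|\mathscr T[X]\|_2\lesssim N^{-1}\|X\|_2$. Let $\partial_{ab}^k$ denote the $k$-th differential in the real or complex variable $W_{ab}=\overline{W_{ba}}$. If $F_{ab}$ are smooth functions of $W$ with polynomially bounded derivatives, then Taylor's formula and (B) give, for all $\delta_0,D>0$,
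\begin{equation}\label{eq:stein}
\Bigl|\E\sum_{a,b}W_{ab}F_{ab}-\E\tE\sum_{a,b}\tW_{ab}\partial_{\tW}F_{ab}\Bigr|\lesssim N^{-3/2+3\delta_0}\sum_{a,b}\E\sup\|\partial^2_{ab}F_{ab}\|+N^{-D}.
\end{equation}
The supremum is over the \emph{shrinkings} of $W$, in which $W_{ab}$ and $W_{ba}$ are multiplied by a number in $[0,1]$.

\subsection{A Barrier Lemma}
The following lemma plays the role of a stopping time argument. For a function $\Phi$ of $W$, let
\[
e_k=e_k^{ab}(\Phi):=N^{-k/2}\sup_\Delta\|\partial_{ab}^k\Phi(W+\Delta)\|.
\]
Here $\Delta=\Delta^*$ is supported on $\{(a,b),(b,a)\}$ and satisfies $\|\Delta\|\le N^{-1/2+\delta_0}$.

\begin{lemma}\label{lem:bar}
Let $\Phi_\alpha(t,W)$ be at most $N^C$ smooth functions with values in Euclidean spaces. Suppose that they are bounded by $N^C$ together with their derivatives up to order three, and that $|\Phi_\alpha(0,0)|\le N^{-c}$, where $c\ge10\delta_0>0$. Let $\kappa=\kappa(t)\ge1$ satisfy $\int_0^1\kappa\lesssim\log N$. Assume that at each point $(t,W)$ with $\max_\alpha|\Phi_\alpha|\le2$, every $\Phi_\alpha$ satisfies
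\begin{equation}\label{eq:bar}
\re(\Phi_\alpha,\D\Phi_\alpha)\le N^{-c}\kappa,\qquad \max_{a,b}\max_{1\le k\le3}e_k\le N^{-c},\qquad \sum_{a,b}(e_1^2+e_2^2+e_3)\le N^{-c}\kappa .
\end{equation}
Then w.v.h.p.\ $\max_\alpha\sup_t|\Phi_\alpha(t,\sqrt tW)|\le1$.
\end{lemma}
\begin{proof}
Let $\phi$ be smooth, concave and nondecreasing, equal to the identity on $[0,1]$ and constant on $[2,\infty)$. For a large integer $q$, put $F:=\sum_\alpha|\Phi_\alpha|^{2q}$ and $f:=\phi(F)$. By \eqref{eq:stein}, with everything evaluated at $(t,\sqrt tW)$,
\[
\frac{d}{dt}\E f\le\E\D f+CN^{3\delta_0}\,\E\sum_{a,b}e_3(f)+N^{-D}.
\]
Both integrands vanish unless $F\le2$ at some admissible perturbation of the current point. In that case the bound on $e_1$ at the perturbed point shows that $\max_\alpha|\Phi_\alpha|\le2$ at the current point. It also shows that $\varphi_\alpha:=|\Phi_\alpha|+N^{-\delta_0}$ satisfies $\sum_\alpha\varphi_\alpha^{2q}\lesssim1$. Moreover, $\varphi_\alpha$ dominates $|\Phi_\alpha|$ at all admissible perturbations.

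By concavity and \eqref{eq:bar}, $\D f\le\phi'(F)\D F\lesssim N^{2\delta_0-c}\kappa\sum\varphi_\alpha^{2q}$. Next, $e_3(f)\lesssim e_3(F)+e_1(F)e_2(F)+e_1(F)^3$. The chain rule and Jensen's inequality therefore give
\[
\sum_{a,b}e_3(f)\lesssim N^{3\delta_0}\sum_\alpha\varphi_\alpha^{2q}\sum_{a,b}(e_1^2+e_2^2+e_3)(\Phi_\alpha)\le N^{3\delta_0-c}\kappa\sum_\alpha\varphi_\alpha^{2q}.
\]
Since $\sum\varphi_\alpha^{2q}\lesssim f+N^{C-2q\delta_0}$ at these points, Gronwall's inequality yields $\E f\lesssim N^{C-2q\delta_0}$. As $q$ is arbitrary, Markov's inequality and a grid in $t$ finish the proof.
\end{proof}

\subsection{Characteristic Flow and Control Quantities}
Fix $z_1,z_2,A$ as in Theorem~\ref{th:ll}, normalized by $\Q_*(A)=1$. Define
\[
G_i=G_i(t,W):=(m_i^{-1}+tS[m_i]+W)^{-1},\qquad P_i:=\im G_i,\qquad \mathsf y_i:=\nu_i-tS[\im m_i].
\]
Then $G_i(0,0)=m_i$ and $G_i(1,W)=(H-z_i)^{-1}$. In this section $\eta_i$ denotes the time-dependent quantity $\rho_i\ell_i$, which is comparable to $\im z_i$ at $t=1$. We have the Ward identity
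\begin{equation}\label{eq:ward}
P_i=G_i\mathsf y_iG_i^*=G_i^*\mathsf y_iG_i,\qquad \ell_i\nu_i\le\mathsf y_i\sim\eta_i,\qquad \|G_i\|\lesssim\eta_i^{-1}.
\end{equation}
Put $\kappa:=\ell_1^{-1}+\ell_2^{-1}$, $\vt^2:=\sum_i(N\rho_i\eta_i)^{-1}\lesssim K^{-1}$ and $\Lambda:=(\eta_1\eta_2)^{-1/2}$. Then $\int_0^1\kappa\lesssim\log N$. The definitions and Lemma~\ref{lem:det} give
\begin{equation}\label{eq:elem}
\frac\kappa N\lesssim\vt^2,\qquad \frac{\eta_i^{-2}+\Lambda^2}{N}\lesssim\kappa\vt^2,\qquad \frac{\Lambda}{\sqrt N}\lesssim\vt U,\qquad\frac{U\Lambda}{\sqrt N}\lesssim\kappa\vt,\qquad U^2+\|w\|_2^2\lesssim N\vt^2 .
\end{equation}

Write $G_i^+:=G_i$ and $G_i^-:=G_i^*$. The following objects are defined for all four choices of signs, which we suppress when they play no role:
\begin{gather*}
h_i:=S[\diag G_i-m_i],\qquad \cE_i:=h_i+\mathscr T[G_i],\qquad X:=G_1A_tG_2,\qquad x:=\diag X,\\
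T_{ab}:=(G_1)_{ab}(G_2)_{ba},\qquad \hat T:=((m_1m_2)^{-1}-tS)^{-1},\qquad \sm:=|m_1m_2|^{1/2}.
\end{gather*}
By \eqref{eq:ward}, for each choice of signs,
\begin{equation}\label{eq:Y}
Y:=\Tr[P_1A_tP_2A_t^*]=\|\mathsf y_1^{1/2}X\mathsf y_2^{1/2}\|_2^2 .
\end{equation}
For $z_1=z_2$ and a fixed $n\notin\{2,3\}$, put $Y_n:=\Tr(P_1A_t)^n$. Let $\hat Y_1:=\Tr[\im m_1A_t]$, and $\hat Y_n:=\Tr(\im m_1A_0)^n$ for $n\ge4$. In this section $B,B'$ denote the identity or a row of $NS$, viewed as a diagonal matrix.

\begin{prop}[Local laws along the flow]\label{prop:flow}
Let $0<\delta\le\eps/20$. W.v.h.p.\ the following bounds hold at $(t,\sqrt tW)$ for all $t\in[0,1]$:
\begin{align*}
&(1)\quad |(G_i-m_i)_{cd}|\le N^\delta(N\ell_i)^{-1/2}, &&(5)\quad \|\sm S[x-\hat x]\|_2\le\Lambda/\sqrt N,\\
&(2)\quad \||m_i|h_i\|_2\le N^\delta/(\sqrt N\eta_i), &&(6)\quad \|x-w\|_2\le N^\delta U,\\
&(3)\quad |\Tr(G_i-m_i)B|\le N^{2\delta}/\eta_i, &&(7)\quad |Y-\Q_t(A_t)|\le N^{2\delta}\vt,\\
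&(4)\quad \|\sm S(T-\hat T)S\sm\|_2\le N^{3\delta}\Lambda^2/N, &&(8)\quad |Y_n-\hat Y_n|\le N^{3\delta}\vt\quad(\text{if }z_1=z_2).
\end{align*}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:ll}]
Take $t=1$ in (7) and (8). For $n\ge4$ we may replace $A_0$ by $A$, since Lemma~\ref{lem:det} gives $\rho_1\|A_t\|_2\lesssim1$ and $\rho_1\|A_0-A\|\lesssim\rho_1\hs w\lesssim N^{-1/2}$.
\end{proof}

To prove the proposition, let the $\Phi_\alpha$ be the quantities in (1)--(8) divided by their claimed bounds. We apply Lemma~\ref{lem:bar} with $c=\delta/2$ and $\delta_0\ll\delta$. At $(0,0)$ all of them vanish except (6), which is $O(N^{-\delta})$ by Lemma~\ref{lem:det}. It remains to check \eqref{eq:bar}.

The rest of the argument is deterministic. We assume (1)--(8) up to a factor $2$. By (1), $|(G_i)_{cd}|\lesssim1$ and $\diag P_i\le(1+N^{-\delta})\im m_i$. By \eqref{eq:ward}, each row and column of $G_i$ then has squared norm $O(\ell_i^{-1})$. With (3), (7) and \eqref{eq:Y}, we obtain
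\begin{equation}\label{eq:apr}
\|\mathscr T[G_i]\|_2+\|\cE_i\|\lesssim(N\ell_i)^{-1/2},\qquad \|G_i\cE_i\|_2+\|\cE_iG_i\|_2\lesssim N^{2\delta}\kappa\vt,\qquad \|X\|_2\lesssim\Lambda .
\end{equation}
Let $X'$ be $G_1BG_2$ or $G_2BG_1$. Its entries are $O(\kappa)$. Bounding either resolvent by its norm, we see that its rows and columns have norm $O(\sqrt N\kappa\vt)$, and that
\begin{equation}\label{eq:Xp}
\|X'\|_2\lesssim\min\{N\kappa\vt,\ \Lambda^2/\vt\}.
\end{equation}

\subsection{The Drift}
We verify the first condition in \eqref{eq:bar}. All bounds in (1)--(8) increase with $t$, so differentiating them produces a term of favourable sign. Direct differentiation gives
\begin{equation}\label{eq:evol}
\begin{gathered}
\D G_i=G_i\cE_iG_i,\qquad \D X=G_1S[x-w]G_2+\mathcal R,\qquad \mathcal R:=G_1\cE_1X+X\cE_2G_2+G_1\mathscr T[X]G_2,\\
\partial_t\hat T=\hat TS\hat T,\qquad \partial_t\hat x=\hat TS[\hat x-w].
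\end{gathered}
\end{equation}
By \eqref{eq:apr} and \eqref{eq:Xp},
\begin{equation}\label{eq:R}
|\Tr\mathcal RB|\lesssim N^{2\delta}\kappa\vt\|X\|_2,\qquad \|\diag\mathcal R\|_2\lesssim\kappa\|X\|_2/\sqrt N.
\end{equation}
The formula for $\D X$ and the bounds \eqref{eq:R} also hold for $X=G_1B'G_2$, with $w$ replaced by $0$.

The linear terms have to be bounded with the sharp constant. The Schur test with the vector $\sm\sqrt{\nu_1\nu_2}$, the Cauchy--Schwarz inequality and \eqref{eq:ward} give
\[
\|\sm S\sm\|\le\sqrt{\tau_1\tau_2},\qquad \|\sm^{-1}T\sm^{-1}\|\le\frac{1+N^{-\delta}}{\sqrt{\ell_1\ell_2}},\qquad \|\sm^{-1}\hat T\sm^{-1}\|\le\frac1{1-t\sqrt{\tau_1\tau_2}}\le\frac1{\sqrt{\ell_1\ell_2}}.
\]
Since $\partial_t\log\Lambda=\frac12(\tau_1/\ell_1+\tau_2/\ell_2)$, it follows that
\begin{equation}\label{eq:prop}
\|\sm ST\sm^{-1}\|,\ \|\sm^{-1}\hat TS\sm\|\le\partial_t\log\Lambda+N^{-\delta}\kappa .
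\end{equation}
We now show that in each case the drift consists of linear terms, which \eqref{eq:prop} cancels against the growth of the bound, and of terms that are at most $CN^{-\delta}\kappa$ times the bound.

\emph{(1).} We have $|(G_i\cE_iG_i)_{cd}|\lesssim\kappa(N\ell_i)^{-1/2}$.

\emph{(2) and (3).} Form $T$ from two copies of $G_i$. Then $\D\Tr G_iB=(B,T[h_i])+O(\kappa/\eta_i)$. Hence $\D h_i=ST[h_i]$ up to a vector of norm $O(\kappa/(\sqrt N\eta_i))$. For (2) we use \eqref{eq:prop} with the pair $(z_i,z_i)$, for which $\Lambda=1/\eta_i$. For (3), the bound (2) gives $|(B,T[h_i])|\lesssim N^\delta\kappa/\eta_i$.

\emph{(4).} The entries of $STS$ are $N^{-2}\Tr[G_1B'G_2B]$. Thus $\Omega:=\sm S(T-\hat T)S\sm$ satisfies
\[
\D\Omega=(\sm ST\sm^{-1})\Omega+\Omega(\sm^{-1}\hat TS\sm)+O(N^{2\delta}\kappa\Lambda^2/N)
\]
in Frobenius norm, by \eqref{eq:R} and \eqref{eq:Xp}.

\emph{(5).} For $g:=\sm S[x-\hat x]$ we have
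\[
\D g=(\sm ST\sm^{-1})[g]+\Omega[\sm^{-1}(\hat x-w)]+\sm S[\diag\mathcal R].
\]
By (4), Lemma~\ref{lem:det}, \eqref{eq:elem} and \eqref{eq:R}, the last two terms have norm $O(N^{3\delta}\kappa\vt\Lambda/\sqrt N)$.

\emph{(6).} By (5), $\|S[x-w]\|_2\lesssim U$. Hence $\|\D x\|_2\lesssim\kappa U$.

\emph{(7).} Write $Y=-\frac14\sum\iota_1\iota_2(A_t,X^\iota)$. Below, $Z$ stands for any of the matrices $G_1^\pm A_tP_2A_t^*G_1^\pm$ and $G_2^\pm A_t^*P_1A_tG_2^\pm$. By \eqref{eq:ward} and $\|X\|_2\lesssim\Lambda$,
\begin{equation}\label{eq:Z}
\|Z\|_1\lesssim\max_i\eta_i^{-1}\lesssim\sqrt{N\kappa}\,\vt .
\end{equation}
The terms of $\D Y$ containing $\cE_i$ have the form $\Tr\cE_iZ=O(\kappa\vt)$. Those containing $\mathscr T[X]$ are $O(\Lambda^2/N)$. As $\sum\iota_1\iota_2=0$, we may complete the square in the remaining terms:
\[
\D Y=-\frac14\sum_\iota\iota_1\iota_2\bigl(x^{-\iota}-w,S[x^\iota-w]\bigr)+O(\kappa\vt).
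\]
The derivative of $\Q_t(A_t)$ is the same sum with $\hat x$ in place of $x$. By (5) and (6), the two sums differ by $O(N^\delta U\Lambda/\sqrt N)=O(N^\delta\kappa\vt)$.

\emph{(8).} Drop the index $i$ and note that $U^2\sim\kappa$. For $n=1$ and either sign,
\[
\D\Tr(G-m)A_t=\Tr[h(x-w)]+\Tr[\mathscr T[G]X]=O(N^{2\delta}\kappa\vt).
\]
For $n\ge4$, let $\cA:=P^{1/2}A_tP^{1/2}$, so that $\|\cA\|_2^2=Y\lesssim1$. The chains $Z_k:=G^\pm P^{-1/2}\cA^kP^{-1/2}G^\pm$ satisfy $\|Z_k\|_1\lesssim1/\eta$ for $k\ge2$. The drift of $Y_n$ is a bounded linear combination of
\[
\Tr[\cE Z_n],\qquad \Tr[(S[x-w]+\mathscr T[X])Z_{n-1}],\qquad \Tr[\mathcal S[Z_k]Z_{n-k}]\quad(2\le k\le n-2).
\]
We have $\|S[x-w]\|+\|\mathscr T[X]\|\lesssim N^\delta\sqrt{\kappa/N}$ and $\|\mathcal S[Z_k]\|\lesssim\|Z_k\|_1/N$. So all these terms are $O(N^\delta\kappa\vt)$.

\subsection{The Noise}
Here $\lesssim$ also hides factors $N^{C\delta_0}$, and sums run over $a,b$. We say that a function has \emph{noise} $s$ if
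\[
\max_{a,b}\max_{1\le k\le3}e_k\lesssim s,\qquad\sum(e_1^2+e_2^2)\lesssim s^2\kappa,\qquad\sum e_3\lesssim s\kappa .
\]
We call the noise \emph{strong} if in addition $N^2\sum e_3^2\lesssim s^2\kappa^2$. A vector with $q$ components of strong noise $s$ has noise $\sqrt q\,s$. The last two conditions in \eqref{eq:bar} therefore follow from the next lemma, which completes the proof of Proposition~\ref{prop:flow}.

\begin{lemma}
The functions $(G_i)_{cd}$, $\Tr G_iB$, $\Tr G_1B'G_2B$ and $\Tr XB$ have strong noise $(N\ell_i)^{-1/2}$, $1/\eta_i$, $\Lambda^2$ and $\vt\Lambda$, respectively. The vector $x$ has noise $\Lambda/\sqrt N$. The functions $Y$ and $Y_n$ have noise $\vt$.
\end{lemma}
\begin{proof}
The matrix $\Delta_i:=\Delta(1+G_i\Delta)^{-1}$ is supported on $\{a,b\}^2$, and its derivatives in $\Delta$ are bounded. The resolvent identity gives
\begin{equation}\label{eq:pert}
G_i(W+\Delta)=G_i-G_i\Delta_iG_i,\qquad X(W+\Delta)=(1-G_1\Delta_1)X(1-\Delta_2G_2).
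\end{equation}
Let $\psi_{ab}:=N^{-1/2}+\sum_i(|(G_i)_{ab}|+|(G_i)_{ba}|)$. Then $\psi_{ab}\lesssim1$ and $\sum_b\psi_{ab}^2\lesssim\kappa$. For any matrix $Z$ put
\[
[Z]:=\max_{c,d\in\{a,b\}}|Z_{cd}|,\qquad [Z]_o:=|Z_{ab}|+|Z_{ba}|+\psi_{ab}[Z],
\]
so that
\begin{equation}\label{eq:loc}
\sum[Z]^2\lesssim N\|\diag Z\|_2^2+\|Z\|_2^2,\qquad \sum[Z]_o^2\lesssim\kappa\|\diag Z\|_2^2+\|Z\|_2^2 .
\end{equation}
We shall use the following parity observation. For $a\neq b$ the $2\times2$ block $\Delta$ is off-diagonal. Hence a product of three factors $\Delta$ with diagonal blocks is off-diagonal, and in particular has zero trace.

\emph{Linear terms.} By parity, the function $\Tr\Delta_iZ$ satisfies
\[
e_1\lesssim N^{-1/2}(|Z_{ab}|+|Z_{ba}|)+N^{-1}[Z],\qquad e_2\lesssim N^{-1}[Z],\qquad e_3\lesssim N^{-3/2}[Z]_o .
\]
So it obeys the summed bounds of strong noise $\|Z\|_2/\sqrt{N\kappa}$, and the pointwise bound $e_k\lesssim N^{-1/2}[Z]$. For $(G_i)_{cd}$ the matrix $Z$ has rank one, bounded entries, and $\|Z\|_2\lesssim1/\ell_i$. For $\Tr G_iB$ we have $Z=G_iBG_i$, with $[Z]\lesssim1/\ell_i$ and $\|Z\|_2\lesssim\sqrt{N\kappa}/\eta_i$. This proves the first two claims.

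\emph{Traces of two resolvents.} Let $X$ be $G_1A_tG_2$ or $G_1B'G_2$. By \eqref{eq:apr} and \eqref{eq:Xp}, it suffices to show that $\Tr XB$ has strong noise $\vt\|X\|_2$. The linear terms have $Z=XBG_1$ or $Z=G_2BX$. For these, $\|Z\|_2\lesssim\sqrt{N\kappa}\,\vt\|X\|_2$ and $[Z]\lesssim\sqrt\kappa\|X\|_2$, as required. The remaining term is $\Tr[\Delta_1X\Delta_2X']$ with $X'=G_2BG_1$. It satisfies
\[
e_k\lesssim N^{-1}\kappa[X],\qquad e_3\lesssim N^{-3/2}\bigl(\kappa[X]_o+(|X_{aa}|+|X_{bb}|)(|X'_{ab}|+|X'_{ba}|)\bigr).
\]
We conclude by \eqref{eq:loc}, $\kappa\lesssim N\vt^2$, and the bound on the rows and columns of $X'$.

\emph{The vector $x$.} Let $\alpha_{cd}^2:=\sum_k|(G_1)_{kc}X_{dk}|^2$. Then $\alpha_{cd}\lesssim\Lambda$, $\sum_c\alpha_{cc}^2\lesssim\Lambda^2$ and $\|\alpha\|_2^2\lesssim\kappa\Lambda^2$. The vector $\diag(G_1\Delta_1X)$ obeys the three bounds displayed for linear terms, with $Z=\alpha$. By \eqref{eq:loc} it has noise $\Lambda/\sqrt N$. The term $\diag(X\Delta_2G_2)$ is symmetric to it. Next let $\beta_{cd}^2:=\sum_k|(G_1)_{kc}(G_2)_{dk}|^2$. The entries of $\beta$ are $O(\sqrt\kappa)$, and its rows and columns have norm $O(\kappa)$. The vector $\diag(G_1\Delta_1X\Delta_2G_2)$ satisfies
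\[
e_k\lesssim N^{-1}\sqrt\kappa[X],\qquad e_3\lesssim N^{-3/2}\bigl(\sqrt\kappa[X]_o+(\beta_{ab}+\beta_{ba})[X]\bigr).
\]
By \eqref{eq:loc} and the Cauchy--Schwarz inequality, it also has noise $\Lambda/\sqrt N$.

\emph{The function $Y$.} The matrices $G_1\Delta_1$ and $\Delta_2G_2$ have $e_k\lesssim\sqrt{\kappa/N}$ in operator norm for $0\le k\le3$. So \eqref{eq:Y} and \eqref{eq:pert} give $e_k(Y)\lesssim\vt$ for $k\ge1$. The increment of $Y$ consists of linear terms with $Z$ as in \eqref{eq:Z}, and of the terms $\Tr[\Delta_1X^\iota\Delta_2(X^{-\iota})^*]$. Let $\chi_{cd}:=\max_\iota(|X^\iota_{cd}|+|X^\iota_{dc}|)$. By (6) and \eqref{eq:elem}, $\|\diag\chi\|_2^2\lesssim N^{1+2\delta}\vt^2$ and $\|\chi\|_2^2\lesssim N\kappa\vt^2$. By parity and \eqref{eq:loc},
\[
\sum e_3\lesssim\kappa\vt+N^{-3/2}\sum[\chi][\chi]_o\lesssim\kappa\vt+N^{2\delta}\sqrt\kappa\,\vt^2\lesssim\kappa\vt .
\]
Comparing with the second derivative at $\Delta=0$, we find $e_2\lesssim N^{-1}([Z]+\chi_{aa}\chi_{bb}+\chi_{ab}^2)+e_3$. Since also $e_2\lesssim\vt$,
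\[
\sum e_2^2\lesssim N^{-2}\sum([Z]+\chi_{aa}\chi_{bb})^2+\vt\sum(N^{-1}\chi_{ab}^2+e_3)\lesssim\kappa\vt^2 .
\]
Finally, $e_1\lesssim N^{-1/2}(|Z_{ab}|+|Z_{ba}|)+e_2$, so that $\sum e_1^2\lesssim\kappa\vt^2$.

\emph{The functions $Y_n$.} By \eqref{eq:ward} and \eqref{eq:pert}, $P(W+\Delta)=P^{1/2}(1+\theta)P^{1/2}$, where
\[
1+\theta=(1-R)(1-R)^*,\qquad R:=P^{-1/2}G\Delta_1P^{1/2}.
\]
Thus $Y_n(W+\Delta)=\Tr((1+\theta)\cA)^n$. The $c$-th columns of $P^{-1/2}G$ and $P^{1/2}$ have squared norms $O(1/\eta)$ and $O(\rho)$. Hence $\theta$ has bounded rank and $e_k(\theta)\lesssim\sqrt{\kappa/N}$ for $0\le k\le3$. This gives the pointwise bound. For $n=1$ the summed bounds are those of linear terms with $Z=X$.

Let $n\ge4$. Let $r_c$ be the sum of the norms of $\cA$ and $\cA^*$ applied to the two columns just mentioned. Then $\sum_cr_c^2\lesssim1/\eta$. Split $\theta=\theta'+\theta''$, where $\theta'$ is the part linear in $\Delta$. For $0\le k\le3$, the quantities $e_k$ of $\cA\theta'\cA$, $\cA\theta''$ and $\theta''\cA$ are bounded by a multiple of
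\[
\mathsf b:=N^{-1/2}r_ar_b+N^{-1}\eta^{-1/2}(r_a+r_b),\qquad \sum\mathsf b^2\lesssim(N\eta^2)^{-1}\lesssim\kappa\vt^2 .
\]
Expanding the trace, we get $e_1+e_2\lesssim\mathsf b$. For $e_3$ we distinguish three cases. Terms with one factor $\theta$ contribute $N^{-3/2}(r_a+r_b)^2$, and the sum of this is $O(\sqrt\kappa\,\vt)$. Terms with exactly two factors have zero third derivative unless one factor is $\theta''$. That factor has a neighbour $\cA$ which is not adjacent to the other factor, so the contribution is $O(\mathsf b^2)$. Among three or more factors there are two with no common neighbour, because $n\ge4$. Their contribution is again $O(\mathsf b^2)$.
\end{proof}

\section{Rigidity. Proof of Proposition \ref{prop:rig}}\label{sec:rig}
Let $\mathcal N(E):=\#\{k:\lambda_k\le E\}$ and $\mathcal N_0(E):=N\int_{-\infty}^E\rho$.

\emph{Step 1: gaps.} Suppose that $\dist(E,\supp\rho)\ge r$ and $Nr\rho(E+ir)\gtrsim N^\eps$. We claim that $\mathcal N(E)=\mathcal N_0(E)$ w.v.h.p. As in \cite{AEKS}, the proof is by continuous deformation.

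Take $z_1=z_2=z=E+i\eta$ with $\eta=\eta_{\eps/3}(E)$, and $A=I$. The ratio $\rho(E+iy)/y$ is of constant order for $y\le r$, so $(\eta/r)^2\lesssim N^{-2\eps/3}$. By \eqref{eq:QI} below, $\eta^2\Q_1(I)\lesssim(\eta/r)^2N\eta\rho(z)\lesssim N^{-\eps/3}$. So (7) gives $\eta^2Y=o(1)$ for all $t$.

Here $\Gamma=m'$. Since $\eta\ll r$, the Stieltjes representation gives $\re m'\ge\im m/(2\eta)$, and hence $\re A_t\ge\mathsf y/(2\eta)$. Write $G^{-1}=R_t-i\mathsf y$ with $R_t$ Hermitian. If $R_tu=0$ and $\av{u,\mathsf yu}=1$, then $P\ge uu^*$. This would give $Y\ge|\av{u,A_tu}|^2\ge(2\eta)^{-2}$, a contradiction. Therefore $R_1=H-E$ has as many negative eigenvalues as $R_0=\re(1/m)$. By \eqref{eq:m}, this number is $\#\{a:m_a(E)<0\}$.

That this equals $\mathcal N_0(E)$ is the band mass formula of \cite{AEK3}. Indeed, by the Dyson equation the derivative of $\Tr[\log m-\frac12mS[m]]$ is $\Tr m$. It suffices to integrate this from a real point to the left of $\supp\rho$ up to $E$ and to take imaginary parts.

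\emph{Step 2: counting.} The function $\phi_z(x):=-\pi^{-1}(\arg(x-z)+\eta\re(x-z)^{-1})$ differs from $\mathbf 1(x\le E)$ by $O(\eta\im(x-z)^{-1})$. For $\eta=\eta_\eps(E)$, the bound (3) with $B=I$ thus gives
\[
\sum_k\phi_z(\lambda_k)-N\int\phi_z\rho=\mathcal N(E)-\mathcal N_0(E)+O(N^\eps).
\]
Let $E_0:=\min\supp\rho-1$. Join $z$ to $E_0+i\eta_\eps(E_0)$ by two vertical segments and a horizontal segment at height one. Integrating (3) along this path shows that the left-hand sides at $E$ and at $E_0$ differ by $O_\prec(1)$. Step 1 applies at $E_0$. Hence $|\mathcal N(E)-\mathcal N_0(E)|\prec1$.

\emph{Step 3: conclusion.} Let $r=\eta_\eps(\gamma_j)$. We need $\mathcal N(\gamma_j-r)<j\le\mathcal N(\gamma_j+r)$. Let $I$ be either of the intervals $[\gamma_j-r,\gamma_j]$ and $[\gamma_j,\gamma_j+r]$. If the middle third of $I$ meets $\supp\rho$, then $N\int_I\rho\gtrsim N^\eps$ by Lemma~\ref{lem:sigma} and Harnack's inequality, and Step 2 gives the corresponding inequality. Otherwise Step 1 gives it, applied at the midpoint of $I$. Finally, (1) yields $|u_j(a)|^2\le2r\im G_{aa}(\gamma_j+ir)\lesssim N^{\eps-1}$. \qed

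\begin{remark}\label{rem:shrink}
By the bound on $e_1$ in \eqref{eq:bar}, w.v.h.p.\ the estimates (1)--(8) hold up to a factor $2$ for all shrinkings of $W$ simultaneously. Proposition~\ref{prop:rig} and Theorem~\ref{th:ETH} are deterministic consequences of these estimates on a fine grid of spectral parameters. So they hold for all shrinkings as well, and may be used in the remainder of \eqref{eq:stein}.
\end{remark}

\section{Fluctuations. Proof of Theorem \ref{th:law}}
Write $\sigma=\sigma(E)$ and $p=p(E)$, and normalize $\fs_E(B)=1$. We fix the number of moments to be computed, and then take $\eps>0$ small compared to $\delta$. The exponents $C$ below do not depend on $\eps$.

\subsection{Inputs}
By Lemma~\ref{lem:sigma}, for $y\le c\sigma^3$,
\begin{equation}\label{eq:shape}
\|m(E+iy)-m(E)\|\lesssim\sqrt{y/\sigma},\qquad \rho(E+iy)\sim\rho(E)+\sqrt{y/\sigma}.
\end{equation}
Let $\eta_0:=\eta_0(E)$ be the local spacing, $\rho_0:=1/(N\eta_0)$ and $x_k:=(\lambda_k-E)/\eta_0$. By \eqref{eq:shape}, $\rho_0\gtrsim(N\sigma)^{-1/3}$. Our small parameter is
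\[
\omega:=(\sqrt N\rho_0\sigma)^{-1}=\sqrt N\eta_0/\sigma\lesssim N^{-2\delta/3},\qquad\text{and we have}\quad \eta_0/\sigma^3\lesssim\omega^2 .
\]
Proposition~\ref{prop:rig}, \eqref{eq:shape} and Harnack's inequality give $|\lambda_k-\gamma_k|\le\frac12|\gamma_k-E|+O_\prec(\eta_0)$ for all $k$. By (3), $\sum_k(1+x_k^2)^{-1}\prec1$. Letting $z\to E$ in Lemma~\ref{lem:reg}(ii), we get for any observable $D$
\begin{equation}\label{eq:lip}
|\av{(p(x)-p)D}|\lesssim\fs_E(D)|x-E|/\sigma,\qquad x\in\supp\rho .
\end{equation}

Put $\sA_{kl}:=\sqrt N\av{u_k,Au_l}$. Theorem~\ref{th:ETH}, \eqref{eq:lip} and the H\"older continuity of $\Theta$ imply
\begin{equation}\label{eq:Akl}
|\sA_{kl}|\prec\sqrt{d_kd_l}+\delta_{kl}\,\omega|x_k|,\qquad d_k:=1+\frac{\sigma+|\gamma_k-E|^{1/3}}{\sigma(\gamma_k)+N^{-1/4}} .
\end{equation}
Here $d_k\sim1$ if $|\gamma_k-E|\le c\sigma^3$. By \eqref{eq:m} and $\rho\lesssim\sigma(\cdot)$, we have $N(\gamma_{k+1}-\gamma_k)\gtrsim(\sigma(\gamma_k)+N^{-1/4})^{-1}$. Therefore
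\begin{equation}\label{eq:dk}
\frac1N\sum_{|\gamma_k-E|\le r}d_k\lesssim r^{4/3},\qquad r\ge c\sigma^3 .
\end{equation}

Call $k$ \emph{local} if $|\gamma_k-E|\le N^{4\eps}\eta_0$. For local $k$, any $l$, and deterministic $D$ with $\|D\|\lesssim1$, the same inputs give
\begin{equation}\label{eq:D}
\av{u_k,Du_l}=\delta_{kl}\av{pD}+O_\prec(\omega\rho_0).
\end{equation}
Write $\tW_{[kl]}:=\av{u_k,\tW u_l}$ and $\mathsf s:=\av{pS[p]}\sim1$. For $\beta=2$,
\[
\tE\,\tW_{[kl]}\tW_{[k'l']}=\sum_{a,b}S_{ab}\,\bar u_k(a)u_{l'}(a)\,\bar u_{k'}(b)u_l(b).
\]
For $\beta=1$ there is a second sum with $k',l'$ exchanged, and a diagonal correction $O_\prec(N^{-2})$. We apply \eqref{eq:D} to the rows of $NS$ and then to $S[p]$. For local $k,l$ and arbitrary $k',l'$, this gives
\begin{equation}\label{eq:cov}
\begin{aligned}
N\tE\,\tW_{[kl]}\tW_{[k'l']}&=\mathsf s(\delta_{kl'}\delta_{lk'}+\mathbf 1_{\beta=1}\delta_{kk'}\delta_{ll'})+O_\prec(\omega\rho_0),\\
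N\tE\,\tW_{[kl']}\tW_{[l'l]}&=O_\prec(\omega\rho_0)\qquad\text{if }k\ne l .
\end{aligned}
\end{equation}

Let $z:=E+iN^\eps\eta_0$ and $J:=\{k:|\gamma_k-E|\le N^{2\eps}\eta_0\}$. Define the weights
\[
f(x):=\frac{\im z}{\pi N\rho(z)|x-z|^2},\qquad f_k:=f(\lambda_k)\lesssim\frac{N^\eps}{x_k^2+N^{2\eps}} .
\]
Let $\sA_J$ and $f_J$ be the restrictions to $J$ of $\sA$ and of the diagonal matrix $(f_k)$. Put $\mathsf t_n:=\Tr(f_J\sA_J)^n$.

\begin{lemma}\label{lem:tr}
We have $\Tr f_J=1+O_\prec(N^{-\eps/2})$. For each fixed $n$, w.v.h.p.
\[
(n-1)!\,(2/\beta)^{n-1}\mathsf t_n=\mathsf c_n+o(1).
\]
\end{lemma}
\begin{proof}
Let $z':=E+iN^{2\eps}\eta_0$ and $\tilde f(x):=f(x)|x-z|^2/|x-z'|^2$. By (3) and \eqref{eq:shape}, $\sum_kf_k=1+O_\prec(N^{-\eps})$ and $\sum_k\tilde f(\lambda_k)\prec N^{-\eps/2}$. For $k\notin J$ we have $f_k\lesssim\tilde f(\lambda_k)$. By \eqref{eq:dk}, the indices with $|\gamma_k-E|\ge c\sigma^3$ contribute $O(N^\eps\omega^2)$ to $\sum f_kd_k$. Hence
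\begin{equation}\label{eq:tail}
\sum_{k\notin J}f_kd_k\prec N^{-\eps/2},
\end{equation}
which proves the first claim.

For $n=1$, we use \eqref{eq:lln} at $z$ and $z'$, together with Lemma~\ref{lem:reg}(iii):
\[
\sum_k(f-\tilde f)(\lambda_k)\sA_{kk}=N^{3/2}\int(f-\tilde f)(x)\av{p(x)A}\rho(x)\,dx+O_\prec(N^{-\eps/2}).
\]
We have $0\le(f-\tilde f)(x)|x-E|\le N^{2\eps}\eta_0f(x)$. By \eqref{eq:lip}, the first term on the right is therefore $O(N^{2\eps}\omega)$. By the same inequality, \eqref{eq:Akl} and \eqref{eq:tail}, the indices $k\notin J$ contribute $O_\prec(N^{-\eps/2})$ on the left. So does $\tilde f$ on $J$. Thus $\mathsf t_1\prec N^{-\eps/2}$.

Let $\mathcal M_{kl}:=\sqrt{f_kf_l}\,\sA_{kl}$ for $1\le k,l\le N$. Theorem~\ref{th:ll}, Lemma~\ref{lem:reg}(iii) and the continuity of $p$ give $\Tr\mathcal M^2=V_E(B)+o(1)$, and $\Tr\mathcal M^n=\Tr(pA/\sqrt N)^n+o(1)$ for $n\ge4$. The latter also holds for $n=3$. Indeed, $\mathcal M$ and $p^{1/2}Ap^{1/2}/\sqrt N$ are Hermitian with bounded Frobenius norm, and for each $\epsilon>0$ there is a polynomial $q$ with $|x^3-x^4q(x)|\le\epsilon x^2$ on $[-C,C]$. Finally, by \eqref{eq:Akl} and \eqref{eq:tail}, restricting $\mathcal M$ to $J$ changes it by $O_\prec(N^{-\eps/4})$ in Frobenius norm.
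\end{proof}

\subsection{Level Repulsion}
\begin{lemma}\label{lem:rep}
Let $n:=N^{3\eps}$ and $\theta:=N^{-C_1\eps}$, with $C_1$ a large constant. With probability at least $1-N^{-\eps}$, no two of the points $x_k\in[-n,n]$ are within distance $\theta$ of each other.
\end{lemma}
\begin{proof}
Let $g\ge0$ be a smooth cutoff, equal to $1$ on $[-n,n]$ and supported in $[-2n,2n]$. Let $h(x):=\sqrt{x^2+\theta^2}$, and consider
\[
\Phi(W):=\varphi(x_1,\dots,x_N):=\sum_{k,l}g(x_k)g(x_l)h(x_k-x_l).
\]
We first bound its third derivatives. By the Helffer--Sj\"ostrand formula in each variable, $\Phi$ is an integral of $\mathsf g(\zeta)\mathsf g(\zeta')$ over $|\zeta|,|\zeta'|\lesssim n$, where
\[
\mathsf g(\zeta):=\eta_0\Tr[G(E+\eta_0\zeta)-G(E+i\eta_0)].
\]
For an almost analytic extension of high order, the kernel is $O((n/\theta)^C|\im\zeta\im\zeta'|^{10})$. By delocalization and rigidity, $\mathsf g(\zeta)$ and the entries of $G(E+\eta_0\zeta)$ are $O_\prec(n^C/|\im\zeta|)$. Each derivative of $\mathsf g$ contains a factor $\eta_0(G^2)_{cd}=O_\prec(\rho_0n^C/|\im\zeta|^2)$. Hence $\partial_{ab}^3\Phi\prec\rho_0(n/\theta)^C$. By \eqref{eq:stein} and Remark~\ref{rem:shrink},
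\begin{equation}\label{eq:loop}
|\E[2\mathcal L\Phi-\partial_W\Phi]|\le\sqrt N\rho_0(n/\theta)^C\le N\rho_0^2 .
\end{equation}

Denote the partial derivatives of $\varphi$ by $\varphi_k,\varphi_{kl}$, and let $c_{kl}:=\tE|\tW_{[kl]}|^2\lesssim1/N$. Second order perturbation theory gives
\begin{equation}\label{eq:LPhi}
2\mathcal L\Phi-\partial_W\Phi=\frac1{\eta_0^2}\sum_{k,l}\varphi_{kl}\,\tE\,\tW_{[kk]}\tW_{[ll]}+\frac1{\eta_0}\sum_k\varphi_k\Bigl(\sum_{l\ne k}\frac{2c_{kl}}{\lambda_k-\lambda_l}-\av{u_k,Wu_k}\Bigr).
\end{equation}
At multiple eigenvalues this is understood by continuity. W.v.h.p.\ at most $n^2$ points lie in $[-4n,4n]$. Then $\sum|\varphi_k|\le n^C$, and the Hessian of $\varphi$ is the nonnegative form
\[
y\mapsto\sum_{k,l}g(x_k)g(x_l)h''(x_k-x_l)(y_k-y_l)^2
\]
plus a matrix whose entries have absolute sum at most $n^C$. Let $\Omega$ be the event that a close pair exists. By \eqref{eq:cov}, the first term of \eqref{eq:LPhi} is at least $N\rho_0^2(c\theta^{-1}\mathbf 1_\Omega-n^C)$.

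Since $\varphi$ is symmetric, the lower bound on its Hessian gives $(\varphi_k-\varphi_l)/(x_k-x_l)\ge-n^C$. After symmetrization, the terms with $|x_l|\le4n$ in the second sum thus contribute at least $-n^CN\rho_0^2$.

It remains to treat $|x_l|>4n$ and $|x_k|\le2n$. With $z'':=E+in\eta_0$, the bounds \eqref{eq:apr}, \eqref{eq:shape} and \eqref{eq:D} give
\[
\sum_{|x_l|>4n}\frac{c_{kl}}{\lambda_k-\lambda_l}=-\av{u_k,\mathcal S[\re G(z'')]u_k}+O(\av{\im G(z'')})=-\av{pS[\re m(E)]}+O(n\rho_0).
\]
Also $\av{u_k,Wu_k}=\lambda_k-\av{u_k,\fa u_k}=E-\av{p\fa}+O(n\rho_0)$. The leading terms cancel in \eqref{eq:LPhi}. Indeed, $S[p]=p/|m|^2$ on $\supp\rho$, so the real part of the Dyson equation gives $E-\av{p\fa}=-2\av{pS[\re m]}$. Now \eqref{eq:loop} yields $\mathbb P(\Omega)\le\theta n^C$, with $C$ independent of $C_1$.
\end{proof}

\subsection{Local Rotation Invariance}
Let $\chi_0$ be a smooth cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Following \cite{TV}, put
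\[
\chi:=\prod_{k\in J}\chi_0\Bigl(\theta^4\sum_{l\ne k}(x_k-x_l)^{-2}\Bigr).
\]
By Lemma~\ref{lem:rep}, $\E(1-\chi)\le2N^{-\eps}$. For $k\in J\setminus\{j\}$ let $\mathsf E:=E_{jk}-\mathbf 1_{\beta=1}E_{kj}$, where $E_{jk}$ is a matrix unit. Let $R_k$ be the derivation that annihilates functions of the eigenvalues and satisfies $R_k\sA_J=[\mathsf E,\sA_J]$.

\begin{lemma}\label{lem:rot}
Let $F$ be a sum of at most $N^{C\eps}$ monomials of bounded degree in the entries of $\sA_J$ and $f_J$. Suppose that $u_ju_k^*F$ does not depend on the phases of the eigenvectors. Then $|\E\,\chi R_kF|\le N^{C\eps}\omega$.
\end{lemma}
\begin{proof}
On the support of $\chi$, each $x_l$ with $l\in J$ is at distance at least $\theta^2/2$ from all other points. With rigidity and \eqref{eq:dk}, this gives w.v.h.p.
\begin{equation}\label{eq:sum}
\frac1N\sum_{l'\ne l}\frac{d_{l'}}{|\lambda_l-\lambda_{l'}|}\le N^{C\eps},\qquad l\in J .
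\end{equation}
For a direction $\Pi$, put $|\Pi|_*:=N\max_{l,l'}|\av{u_l,\Pi u_{l'}}|$. Consider the functions $x_l$, $\sqrt Nu_l(a)$ and $\sA_{ll'}$ with $l,l'\in J$, and the function $\chi$. By the perturbation formulas for a simple eigenvalue, \eqref{eq:Akl} and \eqref{eq:sum}, their derivatives of order $q\le2$ in the direction $\Pi$ are at most $N^{C\eps}|\Pi|_*^q$. By delocalization, $|\Pi|_*\prec1$ for a single entry. Outside the event of very high probability, the cutoff $\chi$ provides polynomial bounds.

We apply \eqref{eq:stein} to $F_{ab}:=\bar u_k(a)u_j(b)(x_j-x_k)\chi F$, and call a term negligible if it is $O(N^{C\eps}\omega\rho_0)$. By Remark~\ref{rem:shrink}, the remainder is $O(N^{-1/2+C\eps})$, which is negligible. The first sum in \eqref{eq:stein} contains the factor $\av{u_k,Wu_j}=-\av{u_k,\fa u_j}$, so it is negligible by \eqref{eq:D}. Differentiating $\bar u_k(a)u_j(b)$ in the second sum produces the factor
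\[
\sum_{l\ne j}\frac{\tE\,\tW_{[kl]}\tW_{[lj]}}{\lambda_j-\lambda_l}+\sum_{l\ne k}\frac{\tE\,\tW_{[kl]}\tW_{[lj]}}{\lambda_k-\lambda_l},
\]
which is negligible by \eqref{eq:cov} and \eqref{eq:sum}.

What is left is the derivative of $(x_j-x_k)\chi F$ in the direction $\tE\,\tW_{[kj]}\tW$, where derivatives are extended complex linearly. By \eqref{eq:cov}, this direction equals $\frac{\mathsf s}N\Pi$ with $\Pi:=u_ju_k^*+\mathbf 1_{\beta=1}u_ku_j^*$, up to an error with $|\cdot|_*\prec\omega\rho_0$. The derivative $\partial_\Pi$ annihilates the eigenvalues, and first order perturbation theory gives $(\lambda_j-\lambda_k)\partial_\Pi\sA_J=[\mathsf E,\sA_J]$. Therefore $\mathsf s\rho_0\,\E\chi R_kF$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:law}]
Let $\mathsf C_n:=\sA_J(f_J\sA_J)^{n-1}$ and $\xi_n:=(\mathsf C_n)_{jj}$, so that $\xi_1=\xi$. By \eqref{eq:Akl} and Lemma~\ref{lem:tr}, the entries of $\mathsf C_n$ are $O_\prec(1)$. The commutator $[\mathsf E,f_J]$ has at most two nonzero entries, each of size $O(N^{-\eps})$. Hence
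\[
R_k(\mathsf C_n)_{jk}=(\mathsf C_n)_{kk}-\xi_n+O_\prec(N^{-\eps}),\qquad R_k\xi=\tfrac2\beta\sA_{kj}.
\]
Apply Lemma~\ref{lem:rot} to $F=f_k(\mathsf C_n)_{jk}\xi^r$ and sum over $k\in J\setminus\{j\}$. Adding the term $k=j$ and removing $\chi$ costs $O(N^{-\eps/2})$. We obtain
\[
\E\,\xi_n\xi^r=\E\,\mathsf t_n\xi^r+\frac{2r}\beta\,\E\,\xi_{n+1}\xi^{r-1}+O(N^{-\eps/3}).
\]
Iterating this from $n=1$ gives
\[
\E\,\xi^{r+1}=\sum_{n=1}^{r+1}\binom r{n-1}(n-1)!\Bigl(\frac2\beta\Bigr)^{n-1}\E\,\mathsf t_n\xi^{r+1-n}+O(N^{-\eps/3}).
\]
For odd $r$, Lemma~\ref{lem:tr} and H\"older's inequality show that $\E\,\xi^{r+1}\lesssim1$. We may therefore replace $(n-1)!(2/\beta)^{n-1}\mathsf t_n$ by $\mathsf c_n$ at a cost $o(1)$. The result is the recursion that expresses moments through the cumulants $\mathsf c_n$.

The bound $V_E(B)\sim1$ is Lemma~\ref{lem:reg}(iii). Finally, $\|A-\mathring B\|\lesssim1$, $|\mathsf c_n|\lesssim(\|A\|/\sqrt N)^{n-2}$ for $n\ge3$, and $\mathsf c_4\gtrsim(\|A\|/\sqrt N)^4$. As all moments are bounded, this proves the criterion for Gaussianity.
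\end{proof}

\appendix
\section{Stability Analysis}\label{app}
\subsection{The Poisson Kernel. Proof of Lemma \ref{lem:det}}
For $x\in\C^N$ put
\[
I(x):=\sum_b\frac{\nu_{1b}}{\im m_{2b}}|x_b|^2,\qquad I'(x):=\sum_a\frac{\im m_{1a}}{\nu_{2a}}|S[x]_a|^2 .
\]
We claim that, with distances measured in $\|\cdot\|_2$,
\begin{equation}\label{eq:poinc}
I'\le\tau_1\tau_2I,\qquad I(x)-I'(x)\gtrsim\frac{\rho_1}{\rho_2}\dist(x,\C\im m_2)^2 .
\end{equation}
Let $h:=x/\im m_2$, $h':=S[x]/S[\im m_2]$ and $\pi_{ab}:=\im m_{1a}S_{ab}\im m_{2b}$. Then
\[
\tau_1I\ge\sum\pi_{ab}|h_b|^2,\qquad I'\le\tau_2\sum\pi_{ab}|h'_a|^2,\qquad \sum\pi_{ab}(|h_b|^2-|h'_a|^2)=\sum\pi_{ab}|h_b-h'_a|^2 .
\]
This gives the first bound. By (A), $(S^{2L})_{bb'}\gtrsim1/N$. Telescoping along paths of length $2L$, with $h$ and $h'$ alternating, gives $N^{-1}\sum|h_b-h_{b'}|^2\lesssim\sum S_{ab}|h_b-h'_a|^2$. This gives the second bound.

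Define
\[
\F:=\sqrt{\nu_1/\nu_2}\,m_1S\bar m_2\sqrt{\nu_2/\nu_1},\qquad r:=m_2\sqrt{\nu_1\nu_2}.
\]
For $z_1=z_2$, $\F$ is unitarily equivalent to the saturated self-energy $F:=|m|S|m|$ of \cite{AEK1}. With $x=\bar m_2\sqrt{\nu_2/\nu_1}\,\zeta$, the bounds \eqref{eq:poinc} become
\begin{equation}\label{eq:F}
\|\F\|^2\le\tau_1\tau_2<1,\qquad \|\zeta\|_2^2-\|\F\zeta\|_2^2\gtrsim\dist(\zeta,\C r)^2 .
\end{equation}
The first bound is insensitive to conjugating $m_1$ or $m_2$, so every $L_t^\iota$ is invertible. Extend $\F$ by zero to off-diagonal matrices. Put $v:=\nu_1^{1/2}\Gamma\nu_2^{1/2}$ and $\zeta:=(1-t\F)^{-1}v$. Then
\begin{equation}\label{eq:poisson}
\Q_t(A_t)=2\re(v,\zeta)-\|v\|_2^2=\|\zeta\|_2^2-t^2\|\F\zeta\|_2^2 .
\end{equation}
Indeed, the off-diagonal entries contribute $\sum_{a\ne b}\im m_{1a}\im m_{2b}|A_{ab}|^2$ to each side. On diagonal matrices $(L^\iota)^*=L^{-\iota}$, and
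\[
L^{++}-L^{+-}=-2i\nu_2/m_1,\qquad L^{--}-L^{+-}=2i\nu_1/\bar m_2,\qquad \sum_\iota\iota_1\iota_2L^\iota=-4\nu_1\nu_2 .
\]
Consequently,
\[
L^{--}(L^{+-})^{-1}L^{++}=L^{--}+L^{++}-L^{+-}+4\nu_1(1-tm_1S\bar m_2)^{-1}\nu_2 .
\]
Inserting this identity and its adjoint into \eqref{eq:Q}, with $\diag A_t=L^{++}[w]$, proves \eqref{eq:poisson}.

It follows that $\Q_t\ge0$ and $\Q_*(A)\ge\Q_0(A_0)=\|v\|_2^2\sim\rho_1\rho_2\|\Gamma\|_2^2$. Since $1-t^2\tau_1\tau_2\ge\max_i\ell_i$, we also get $\|\zeta\|_2^2\lesssim\Q_t(A_t)/(\ell_1+\ell_2)$. The resolvent identity gives $\hat x^{+-}-\hat x^{++}=-2i\bar m_2\sqrt{\nu_2/\nu_1}\diag\zeta$. The squared norm of this vector is thus $O(U^2\Q_t(A_t))$. On diagonal matrices, $\Q_t$ is unchanged if we exchange $m_1$ and $m_2$ or conjugate both. So the same bound holds for $\hat x^{-+}-\hat x^{++}$ and $\hat x^{-+}-\hat x^{--}$. As $\hat x^{++}=w$, the claim on $\hat x^\iota$ follows.

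Let $z_1=z_2$. Then $\F$ is Hermitian. By \eqref{eq:F} it has at most one eigenvalue of modulus above $1-c$, and by Perron--Frobenius such an eigenvalue is positive. Hence $1+\F\gtrsim1$, and
\begin{equation}\label{eq:eq}
\Q_t(A_t)=\Bigl(v,\frac{1+t\F}{1-t\F}v\Bigr)\lesssim\Bigl(v,\frac{1+\F}{1-\F}v\Bigr)=\Q_1(A).
\end{equation}
This completes the proof. \qed

\subsection{The Unstable Direction. Proof of Lemma \ref{lem:sigma}}
Let $L$ be any $L_1^\iota$ acting on vectors, and let $Q$ be the orthogonal projection onto traceless vectors. We have $I(x)=\sum_a\frac{\im m_{1a}}{\nu_{2a}}|x_a/(m_{1a}m_{2a})|^2$. So \eqref{eq:poinc} implies, for traceless $x$,
\[
\|L^*x\|_2\|x\|_2\gtrsim\dist(x,\C\im m_2)^2\gtrsim\|x\|_2^2 .
\]
Thus $QL$ has $N-1$ singular values of order one. Its pseudo-inverse $(QL)^+$ and the projection onto its kernel are therefore Lipschitz functions of $(m_1^{\iota_1},m_2^{\iota_2})$.

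The kernel is spanned by $L^{-1}[1]$. By the Dyson equation, this vector is $(m_1-m_2)/(z_1-z_2)$ for the signs $++$. For $z_1=z_2$ it is $m'$ for the signs $++$, and $\im m/\eta$ for the signs $+-$. A kernel vector satisfies $x=m_1^{\iota_1}m_2^{\iota_2}(S[x]+\av{Lx})$. Hence bounds in $\hs\cdot$ on such vectors and on their differences imply the same bounds in $\|\cdot\|$. In particular, $p$ and $q:=p/|m|^2$ are Lipschitz functions of $m$.

From now on $L=L_1^{++}$. Let $e$ span the kernel of $QL$, with $\hs e=1$, and let $d:=\|m_1-m_2\|$. The Dyson equation gives $d\gtrsim|z_1-z_2|$. Choose $i\in\{1,2\}$ to maximize $|\av{q_1q_2\bar m_ie}|$, and define a number $\sigma_{12}$ and a diagonal matrix $\Theta_{12}$ by
\begin{equation}\label{eq:Theta}
\sigma_{12}:=|\av{q_1q_2\bar m_ie}|,\qquad \av{\Theta_{12}B}:=\av{q_1q_2\bar m_i\,(QL)^+[\diag B]}\quad\text{for all }B .
\end{equation}
We write $\Theta(z)$ for $\Theta_{12}$ at $z_1=z_2=z$. It is traceless and $\hs\Theta\lesssim1$.

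For $z_1=z_2=z$ one has $L[\im m-\eta m']=-2i\nu^2\bar m$. Testing this against $m'=L^{-1}[1]$ gives $\av{\im m-\eta m'}=-2i\av{\nu^2\bar mm'}$. So $\sigma_{12}=\sigma(z)$ in this case. By the Lipschitz bounds, in general
\[
|\sigma_{12}-\sigma(z_l)|+\hs{\Theta_{12}-\Theta(z_l)}\lesssim d,\qquad l=1,2 .
\]
With \eqref{eq:m}, this proves $\sigma\lesssim1$ and the H\"older continuity. Since $e$ is parallel to $m_1-m_2$, we also have $2\sigma_{12}\ge|\av{q_1q_2(\bar m_1-\bar m_2)e}|\gtrsim d$. Therefore
\begin{equation}\label{eq:s12}
\sigma_{12}\sim\sigma(z_1)+\sigma(z_2)+d .
\end{equation}

The Stieltjes representation gives $|m'|\le\im m/\eta$. Then \eqref{eq:sigma} gives $\|m'\|\lesssim1/(\rho\sigma)$.

To prove $\sigma\gtrsim\rho$, we first check that $\hs{m'}\lesssim\rho^{-2}$. The vector $y:=m'/|m|$ solves $(\mathsf u-F)y=|m|$ with $\mathsf u:=\bar m/m$. Since $1+F\gtrsim1$,
\[
(y,(1-F)y)\lesssim\|\mathsf uy\|_2^2-\|Fy\|_2^2\lesssim\sqrt N\|y\|_2 .
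\]
Subtracting $\re(y,(\mathsf u-F)y)$ and using $1-\re\mathsf u\sim\rho^2$, we get the bound. Next, \eqref{eq:Q} gives
\begin{equation}\label{eq:QI}
\Q_1(I)=\frac N{2\eta}\re\av{\im m-\eta m'}=N\int\frac{\eta^2\rho(x)\,dx}{|x-z|^4}.
\end{equation}
By Lemma~\ref{lem:det} this is at least $cN\rho^2\hs{m'}^2$. Hence $\sigma\gtrsim\eta\hs{m'}$. If $\eta\hs{m'}\ge\rho$, we are done. Otherwise $|\av{\im m-\eta m'}|\gtrsim\rho$, and $\sigma\gtrsim(\rho\hs{m'})^{-1}\gtrsim\rho$.

Now let $E\in\supp\rho$. By continuity we may assume $\rho(E)>0$. The function $\lambda(y):=y/\av{\im m(E+iy)}$ vanishes at $0$. By \eqref{eq:sigma} it satisfies $\lambda'\le2\sigma\hs{m'}\lesssim\sigma/\lambda$. Integrating, we get $\eta\lesssim\rho(z)^2(\sigma(z)+\eta^{1/3})$. If the second term dominates, then $\eta^{1/3}\lesssim\rho\lesssim\sigma$. So $\eta\lesssim\rho^2\sigma$ in any case.

By \eqref{eq:sigma}, this means that $|\av{\im m-\eta m'}|\gtrsim\eta\hs{m'}$. The triangle inequality then gives, for each $R\ge1$,
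\[
\rho(z)\lesssim|\av{\im m-\eta m'}|\le2\int\frac{\eta^2\rho(x)\,dx}{|x-z|^3}\le\frac2\eta\int_{E-R\eta}^{E+R\eta}\rho+\frac{2\pi}R\rho(z).
\]
Take $R$ to be a large constant and replace $\eta$ by $\eta/R$. Harnack's inequality yields the last claim. \qed

\subsection{Observable Regularization. Proof of Lemma \ref{lem:reg}}
\emph{(i).} With $b:=\diag B$, put
\begin{equation}\label{eq:w}
w:=(QL)^+[b]-\frac{\av{\Theta_{12}B}}{\av{q_1q_2\bar m_ie}}\,e .
\end{equation}
Then $L[w]=b-c_B$ for some $c_B\in\C$, and $\av{q_1q_2\bar m_iw}=0$. So $w$ is the vector attached to $A=B-c_B$ in \eqref{eq:At}. The two terms of \eqref{eq:w} are orthogonal. With \eqref{eq:s12}, we get
\[
\hs\Gamma\sim\hs{\mathring B}+|\av{\Theta_{12}B}|/\sigma_{12}\lesssim\fs .
\]
By the symmetry of $\Q_t$ on diagonal matrices, we may assume $i=2$. Then $v\perp r$. So \eqref{eq:poisson} and \eqref{eq:F} give
\[
\dist(\zeta,\C r)^2\lesssim\Q_t(A_t)\le2\|v\|_2\dist(\zeta,\C r).
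\]
Hence $\Q_t(A_t)\lesssim\|v\|_2^2\lesssim N\rho_1\rho_2\fs^2$ for all $t$.

\emph{(ii).} Write $m,p,q,\rho,\sigma$ for the values at $z$, and $\tilde m,\tilde p$ for those at $x$. Let $d:=\|\tilde m-m\|$. Since $S[\tilde p]=\tilde p/|\tilde m|^2$,
\[
\av{\tilde pB}-c_B=\av{\tilde pL[w]}=\av{\tilde p(m^{-2}-|m|^{-2})w}+\av{\tilde p(|m|^{-2}-|\tilde m|^{-2})w}.
\]
We use $\av{q^2\bar mw}=0$ in both terms. The vector $p(m^{-2}-|m|^{-2})$ is a multiple of $q^2\bar m$, so the first term is $O(d\rho\fs)$. For the second, the Lipschitz continuity of the kernel gives $\tilde m-m=\mu p+O(d(d+\rho))$ with a scalar $|\mu|\lesssim d$. Therefore
\[
\tilde p(|m|^{-2}-|\tilde m|^{-2})=2(\re\mu)\,q^2\bar m+O(d(d+\rho)).
\]
It remains to show that $d(d+\rho)\lesssim h/\sigma$, where $h:=|x-z|$. If $h\ge c\sigma^3$, this follows from $d+\rho\lesssim h^{1/3}$. Otherwise $\sigma(\cdot)\sim\sigma$ within distance $3h$ of $x$. We integrate the bound $\|m'\|\lesssim(\eta\sigma)^{-1/2}$, and find that $m$ oscillates by $O(\sqrt{h/\sigma})$ on the half-disc of radius $h$ around $x$. This suffices if $\sqrt{h/\sigma}\ge c\rho$. If not, $\rho(\cdot)\sim\rho$ on the half-disc, and so $d\lesssim h/(\rho\sigma)\lesssim\rho$.

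\emph{(iii).} Normalize $\fs_E(B)=1$, and let $z=E+i\eta$ with $\eta\le c\sigma(E)^3$. Then $\sigma(z)\sim\sigma:=\sigma(E)$ and $\hs\Gamma\sim\fs\sim1$. Also $\lambda:=\eta/\av{\im m}\lesssim\sqrt{\eta\sigma}$. By (ii) and \eqref{eq:QI},
\[
|c_B-\av{p(E)B}|^2\,\Q_1(I)\lesssim N\rho^2\lambda/\sigma^2 .
\]
Since $\sqrt{\Q_1}$ is a seminorm, we may replace $\av{p(E)B}$ by $c_B$ within the claimed error. By \eqref{eq:eq}, the ratio then equals
\[
N^{-1}\bigl(\hat v,(2(1-\F)^{-1}-1)\hat v\bigr),\qquad \hat v:=q^{1/2}\Gamma q^{1/2}\perp mq .
\]
It is of order one by (i) and Lemma~\ref{lem:det}.

Let $\Pi$ be the projection onto $(mq)^\perp$. By \eqref{eq:F}, $\Pi(1-\F)\Pi\gtrsim\Pi$. Moreover, $(1-\F)[mq]=\lambda m$ and $(mq,m)=N$. The Schur complement formula thus gives $\Pi(1-\F)^{-1}\Pi=(\Pi(1-\F)\Pi)^++O(\lambda)$. The main term is a Lipschitz function of $m$. By \eqref{eq:w}, $\hat v$ is Lipschitz in $m$ with constant $O(1/\sigma)$ in the norm $\hs\cdot$. So the ratio is within $O(\lambda+\eta^{1/3}/\sigma)$ of its limit as $\eta\downarrow0$. \qed

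\end{document}
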